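\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{PropositionA}{Proposition A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem*{CorollaryD}{Corollary D}
\newtheorem*{TheoremE}{Theorem E}
\newtheorem*{CorollaryF}{Corollary F}
\newtheorem*{PropositionG}{Proposition G}
\newtheorem*{CorollaryH}{Corollary H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
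\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On acylindrical hyperbolicity of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F65; Secondary: 20E36, 20F67, 20E08}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated acylindrically hyperbolic group. We prove that $\Aut(G)$ is acylindrically hyperbolic whenever $G$ has a cobounded acylindrical action on a hyperbolic space which dominates all other acylindrical actions. In particular, a question of Genevois has a positive answer for all hierarchically hyperbolic groups and for all virtually compact special groups. The proof needs no description of the automorphisms of $G$. For arbitrary $G$ we characterize acylindrical hyperbolicity of $\Aut(G)$ in terms of translation lengths. As applications we extend results of M\"oller and Varghese on normal subgroups, automatic continuity and stable rank from graph products to all these groups, and we prove their conjecture on continuity of epimorphisms.
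\end{abstract}

\maketitle

\section{Introduction}

A basic way to study the automorphism group of a group $G$ is to ask which properties it inherits from $G$. For some algebraic properties this is easy, because a centerless group sits in its automorphism group as a normal subgroup with trivial centralizer. Geometric properties behave differently. They are witnessed by an action of $G$ on a space, and there is no reason why an automorphism should respect this action. This article is about the inheritance of negative curvature.

\subsection{Automorphism groups of acylindrically hyperbolic groups}
Following \cite{Osin}, a group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. Genevois asked in \cite[Question 1.1]{GenevoisHyp} whether this property passes from a finitely generated group to its automorphism group.

Positive answers are known for one-ended hyperbolic groups \cite{GenevoisHyp}, for groups with infinitely many ends and most relatively hyperbolic groups \cite{GenevoisHorbez}, and for graph products \cite{GenevoisGP, EscalierHorbez}. More recently, generalized Higman groups \cite{SorokoVaskou} and certain Artin and Coxeter groups \cite{Soroko} were added; see also the list in \cite[Example 3.8]{CoulonFournier}. These families were treated one at a time, usually with the help of a canonical complex or of detailed knowledge of the automorphisms. Our goal is a general theorem whose hypothesis concerns $G$ alone.

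We call $X=\Cay(G,Y)$ an \emph{acylindrical Cayley graph} of $G$ if $X$ is hyperbolic and the action of $G$ on $X$ is acylindrical and non-elementary. The generating set $Y$ is usually infinite. Every acylindrically hyperbolic group has such a Cayley graph \cite[Thm. 1.2]{Osin}. We write $\tau_X(h)=\lim_k |h^k|_Y/k$ for the translation length of $h\in G$. Our first result says what has to be proved.

\begin{PropositionA}
Let $G$ be a finitely generated acylindrically hyperbolic group and let $A$ be a group with $\Inn(G)\subseteq A\subseteq\Aut(G)$. Then $A$ is acylindrically hyperbolic if and only if there are an acylindrical Cayley graph $X$ of $G$ and a constant $K$ such that
$$\tau_X(\alpha(h))\leq K\,\tau_X(h)\quad\text{for all }\alpha\in A\text{ and }h\in G.$$
\end{PropositionA}

The difficulty is that $K$ must not depend on $\alpha$. For a Cayley tree of the free group $F_2$, each automorphism satisfies such an inequality, but no constant works for all of them.

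We say that $X=\Cay(G,Y)$ \emph{dominates} an action of $G$ on a metric space $Z$ if the set $Yz$ is bounded for some, and hence every, $z\in Z$. We denote by $\Aut(G;X)$ the group of automorphisms of $G$ which map the set of loxodromic elements of $X$ onto itself. It contains $\Inn(G)$. The following is our main result.

\begin{TheoremB}
Let $X$ be an acylindrical Cayley graph of a finitely generated group $G$. Assume that $X$ dominates every acylindrical action of $G$ on a hyperbolic space which has the same loxodromic elements as $X$. Then $\Aut(G;X)$ is acylindrically hyperbolic.
\end{TheoremB}

We call $X$ \emph{largest} if it dominates every acylindrical action of $G$ on a hyperbolic space, cobounded or not. The existence of such a graph is the strong form of $\mathcal{AH}$-accessibility studied in \cite{ABO}.

\begin{CorollaryC}
If a finitely generated group $G$ has a largest acylindrical Cayley graph, then $\Aut(G)$ is acylindrically hyperbolic.
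\end{CorollaryC}

Largest actions were used before by Balasubramanya to pass to finite extensions \cite{BalasubramanyaFinite}, where the problem of uniform constants does not arise.

As an example, let $A_\Gamma$ be a non-cyclic right-angled Artin group such that $\Gamma$ is connected and not a join, and let $Y$ be the union of the subgroups generated by the stars of the vertices. Then $\Cay(A_\Gamma,Y)$ is acylindrical by \cite{KimKoberda}. A star subgroup has infinite center and is not virtually cyclic, so it has bounded orbits in every acylindrical action on a hyperbolic space. Hence this graph is largest. The same reasoning applies to every cocompact action. Recall that an element is \emph{generalized loxodromic} if it is loxodromic in some acylindrical action on a hyperbolic space.

\begin{CorollaryD}
Let a finitely generated group $G$ act acylindrically and non-elementarily on a hyperbolic graph with finitely many orbits of edges. The automorphisms of $G$ which preserve the set of loxodromic elements form an acylindrically hyperbolic group. If no vertex stabilizer contains a generalized loxodromic element of $G$, then this group is $\Aut(G)$.
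\end{CorollaryD}

\subsection*{Structure of the proofs of Proposition A and Theorem B}
We twist the action on $X$ by automorphisms and measure how far a finite generating set moves the best base point. If this quantity is unbounded, then the method of Bestvina and Paulin \cite{Paulin} produces a real tree. Consequently $G$ splits over a virtually cyclic subgroup, and we can use JSJ decompositions as in \cite{GenevoisHyp, GenevoisHorbez}. For groups with infinitely many ends and for virtual surface groups we quote the results of these two articles.

The bounded case is the new one. Since $X$ is not locally finite, boundedness gives no finiteness statement about automorphisms. What it does give is a compact space of translation length functions on which the automorphisms act. We apply Baire's theorem to a minimal invariant subset. This yields a second Cayley graph, possibly smaller than $X$, for which the constant in Proposition A is uniform. To prove Proposition A we show that such a graph is quasi-isometric to a Cayley graph of $A$, and we find an inner automorphism which is WPD on it.

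\subsection{Automorphism groups of hierarchically hyperbolic groups}
Hierarchically hyperbolic groups were introduced in \cite{BHS1, BHS2} as a common framework for mapping class groups and cubical groups. Using the work of Abbott, Behrstock and Durham \cite{ABD}, we answer the question of Genevois for this entire class.

\begin{TheoremE}
Let $G$ be an acylindrically hyperbolic group which has a hierarchically hyperbolic subgroup of finite index. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{TheoremE}

In particular, this applies to every acylindrically hyperbolic group which is virtually compact special \cite{BHS1} or is an Artin group of large and hyperbolic type \cite{HagenMartinSisto}. We do not decide the question for arbitrary finitely generated groups.

\subsection{Normal subgroups in automorphism groups}
A group is \emph{full-sized} if it contains $F_2$. M\"oller and Varghese showed that all non-trivial normal subgroups of $\Aut(A_\Gamma)$ are full-sized when $A_\Gamma$ is centerless \cite[Prop. A]{MoellerVarghese}. For the groups considered here, a stronger property holds.

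\begin{CorollaryF}
Let $G$ be a group as in Corollary C or in Theorem E.
\begin{enumerate}
\item Every normal subgroup of $\Aut(G)$ is finite or acylindrically hyperbolic. If $G$ has no non-trivial finite normal subgroup, then neither has $\Aut(G)$.
\item A group $H$ which contains $G$ as a normal subgroup is acylindrically hyperbolic if and only if the centralizer of $G$ in $H$ is finite.
\end{enumerate}
\end{CorollaryF}

By \cite{FournierWade} and \cite[Cor. 1.4]{CoulonFournier}, it also follows that every such $G$ has an infinite-dimensional space of $\Aut(G)$-invariant homogeneous quasimorphisms and an infinite simple characteristic quotient.

\subsection{Automatic continuity and stable rank}
Consider a group $H$ whose torsion subgroups are finite and which contains no copy of $\mathbb{Q}$ or of the $p$-adic integers. It was conjectured in \cite[Conj. 8.6]{MoellerVarghese} that all epimorphisms from locally compact Hausdorff groups onto $H$ are continuous precisely when $H$ has no non-trivial finite normal subgroup. One implication is \cite[Thm. B]{KeppelerMoellerVarghese}. The other has a short proof which works for every group.

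\begin{PropositionG}
A discrete group with a non-trivial finite normal subgroup is the image of a locally compact Hausdorff group under a discontinuous homomorphism. In particular, the conjecture above is true.
\end{PropositionG}

We obtain the following counterpart of \cite[Cor. I and J]{MoellerVarghese}.

\begin{CorollaryH}
Let $G$ be a group as in Corollary C or in Theorem E. All epimorphisms from locally compact Hausdorff groups onto $\Aut(G)$ are continuous if and only if $\Aut(G)$ has no non-trivial finite normal subgroup. In this case $C^\ast_r(\Aut(G))$ has stable rank one.
\end{CorollaryH}

\subsection*{Structure of the paper}
Chapter 2 collects facts on acylindrical actions and two estimates which do not change under twisting by automorphisms. Proposition A is proved in Chapter 3. Chapter 4 deals with the unbounded case. Chapter 5 deals with the bounded case and completes the proofs of Theorem B and of Corollaries C and D. Theorem E is proved in Chapter 6, and the applications follow in Chapter 7.

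\section{Acylindrical actions}

In this chapter we fix notation and recall the known results which we use. Then we show that a suitable finite generating set locates base points and allows us to recover distances from translation lengths.

\medskip
\noindent{\bf Convention:} All actions are isometric. A $\delta$-hyperbolic space is a geodesic space whose Gromov products satisfy $(x\cdot z)_o\geq\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta$. We write $\ad_h$ for conjugation by $h$.
\medskip

The \emph{translation length} of an isometry $f$ is $\tau(f)=\lim_k d(x,f^kx)/k=\inf_k d(x,f^kx)/k$. We call $f$ \emph{loxodromic} if $\tau(f)>0$ and \emph{elliptic} if it has bounded orbits.

\begin{definition}
Let a group $G$ act on a hyperbolic space $X$.
\begin{enumerate}
\item The action is \emph{acylindrical} if for every $\varepsilon$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ elements of $G$ move both points by at most $\varepsilon$.
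\item A loxodromic element $w$ is \emph{WPD} if for every $\varepsilon$ and some (equivalently, every) $x\in X$ there is $k$ such that only finitely many elements of $G$ move both $w^{-k}x$ and $w^kx$ by at most $\varepsilon$.
\end{enumerate}
\end{definition}

A group which is not virtually cyclic and has a WPD element in some action on a hyperbolic space is acylindrically hyperbolic \cite[Thm. 1.2]{Osin}.

\begin{theorem}\label{Facts}
Let $G$ act acylindrically on a hyperbolic space.
\begin{enumerate}
\item {\rm(\cite[Lemma 2.2]{Bowditch})} Every element is elliptic or loxodromic, and there is $\eta>0$ such that $\tau(g)\geq\eta$ for all loxodromic $g$.
\item {\rm(\cite[Thm. 1.1]{Osin})} A subgroup of $G$ has bounded orbits, or is virtually cyclic and contains a loxodromic element, or acts non-elementarily. In the last case it is full-sized.
\item {\rm(\cite[Lemma 6.5, Cor. 6.6]{DGO}, \cite[Lemma 6.8]{Osin})} For a loxodromic element $g$, the commensurator $E(g)$ of $\langle g\rangle$ is virtually cyclic. Every element outside $E(g)$ maps the pair of boundary points $g^{\pm\infty}$ to a disjoint pair. The orders of finite subgroups of $E(g)$ are bounded independently of $g$.
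\item {\rm(\cite[Lemma 7.2]{Osin})} If $G$ acts non-elementarily, then so does every infinite normal subgroup.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Permanence}
We use the following consequences freely. An acylindrically hyperbolic group $G$ has finite center, so $\Inn(G)$ is not virtually cyclic. If $\Aut(G)$ is acylindrically hyperbolic as well, then by (iv) so is every subgroup containing $\Inn(G)$. Finally, a group which maps with finite kernel onto an acylindrically hyperbolic group is acylindrically hyperbolic.
\end{remark}

We need two standard facts about an isometry $f$ of a $\delta$-hyperbolic space. They hold with a constant $\kappa\geq1$ which depends only on $\delta$.

\begin{itemize}
\item[(H1)] For every point $x$ we have
$$\tau(f)\geq d(x,f^2x)-d(x,fx)-\kappa=d(x,fx)-2(fx\cdot f^{-1}x)_x-\kappa.$$
\item[(H2)] Let $\rho\geq\kappa$ and suppose that $f$ moves both endpoints of a geodesic $\gamma\colon[0,D]\to X$ by at most $\rho$. Then there is $t\in[-\rho,\rho]$ such that
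$$d(f\gamma(r),\gamma(r+t))\leq\kappa\quad\text{for all }r\in[3\rho,D-3\rho].$$
\end{itemize}

For (H1) see \cite[Thm. 1.1]{Oregon}. Fact (H2) follows from thinness of the quadrilateral spanned by $\gamma$ and $f\gamma$: in the given range, $f\gamma(r)$ is uniformly close to $\gamma$, and $d(\gamma(0),f\gamma(r))-r$ is constant up to a uniform error. We call $t$ a \emph{shift} of $f$ along $\gamma$.

\begin{lemma}\label{Core}
Let $\rho\geq\kappa$, let $f$ and $g$ move both endpoints of a geodesic $\gamma\colon[0,D]\to X$ by at most $\rho$, and let $x=\gamma(r)$ with $r\in[5\rho,D-5\rho]$. Then $[f,g]$ moves $x$ by at most $4\kappa$. If $\tau(f)=0$, then $f$ moves $x$ by at most $5\kappa$.
\end{lemma}
\begin{proof}
For the commutator we apply (H2) four times; the four shifts add up to zero. If $t$ is a shift of $f$, then $d(x,fx)\leq|t|+\kappa$ and $d(x,f^2x)\geq2|t|-2\kappa$. So (H1) gives $|t|\leq\tau(f)+4\kappa$, and the second claim follows.
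\end{proof}

We say that an action of $G$ has \emph{type} $(\delta,R,N)$ if the space is $\delta$-hyperbolic and, for any two points at distance greater than $R$, at most $N$ elements of $G$ move both points by less than $6\kappa$. Every acylindrical action on a hyperbolic space has a type. For $\alpha\in\Aut(G)$, the \emph{twisted action} $(h,x)\mapsto\alpha(h)x$ has the same type.

Let $G$ be finitely generated and full-sized. A finite generating set $S$ is \emph{adapted} to the type $(\delta,R,N)$ if $1\in S$ and there are more than $N$ distinct commutators $[s,s']$ with $s,s'\in S$. Adapted sets exist because $G$ contains $F_2$. Part (ii) of the next lemma is a uniform version of a familiar argument in the spirit of \cite{AMS}.

\begin{lemma}\label{Adapted}
Consider an action of $G$ of type $(\delta,R,N)$ and an adapted set $S$. Let $\rho\geq\kappa$ and let $x$ be a point which all elements of $S$ move by at most $\rho$.
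\begin{enumerate}
\item If all elements of $S$ move a point $y$ by at most $\rho$, then $d(x,y)\leq10\rho+R$.
\item There is a constant $c\geq 1$, depending only on $\delta$ and $R$, such that
$$d(x,hx)\leq\max_{s\in S}\tau(sh)+c\rho\quad\text{for all }h\in G.$$
\end{enumerate}
\end{lemma}
\begin{proof}
If $d(x,y)>10\rho+R$, then by Lemma \ref{Core} there are two points at distance greater than $R$ which all commutators $[s,s']$ move by at most $4\kappa$. This contradicts the choice of $S$ and proves (i).

For (ii), let $D$ be the minimum of $(shx\cdot h^{-1}x)_x$ over $s\in S$. Then $D\leq d(x,shx)$ for all $s\in S$. Since $1\in S$, hyperbolicity gives $(shx\cdot hx)_x\geq D-\delta$. Let $y$ be the point at distance $D$ from $x$ on a geodesic $[x,hx]$. Up to time $D$, this geodesic is uniformly close to $[x,shx]$. The geodesics $[x,shx]$ and $s[x,hx]$ start at distance at most $\rho$ and end at the same point, so at equal times they are at distance at most a uniform multiple of $\rho$. Hence $d(y,sy)\leq c_1\rho$ for all $s\in S$, where $c_1\geq1$ depends only on $\delta$. By (i), $D\leq10c_1\rho+R$.

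Now choose $s$ realizing the minimum. We have $d((sh)^{-1}x,h^{-1}x)\leq\rho$ and $d(x,shx)\geq d(x,hx)-\rho$. So (H1) yields
$$\tau(sh)\geq d(x,hx)-\rho-2(D+\rho)-\kappa,$$
and (ii) follows.
\end{proof}

\section{Proof of Proposition A}

We first treat the situation in which an action of $G$ extends to a group of automorphisms. Then we introduce the dichotomy which governs the rest of the article, and we build an extended action from a bound on translation lengths.

For trees, the following lemma is contained in the work of Genevois and Horbez \cite{GenevoisHorbez}. The idea of using a single element whose axis records a generating set is taken from there and from \cite{GenevoisHyp}.

\begin{lemma}\label{TestElement}
Let $G$ be finitely generated and let $\Inn(G)\subseteq A\subseteq\Aut(G)$. Assume that $A$ acts on a hyperbolic space $Z$ such that the action of $G$ through $\Inn(G)$ is acylindrical and non-elementary. Then $A$ is acylindrically hyperbolic.
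\end{lemma}
\begin{proof}
Note that $\alpha\cdot(hz)=\alpha(h)(\alpha\cdot z)$ for $\alpha\in A$, $h\in G$ and $z\in Z$. Fix $o\in Z$ and a loxodromic element $g\in G$. Since $E(g)$ is a proper subgroup, $G$ is generated by elements $s_1,\ldots,s_m\notin E(g)$. For a large integer $n$ we put
$$p_0=1,\qquad p_i=g^ns_1g^ns_2\cdots g^ns_i,\qquad w=p_m,$$
$$P=\{p_ig^jo\mid 0\leq i\leq m,\ 0\leq j\leq n\}.$$
Consider the bi-infinite broken geodesic through the points $w^kp_io$. The lengths of its pieces tend to infinity with $n$. The Gromov products at its corners are bounded independently of $n$, because $s_i^{-1}g^{-\infty}\neq g^{+\infty}$. So for large $n$ it is a quasi-geodesic whose constants do not depend on $n$. Hence $w$ is loxodromic, and there is a constant $B$ independent of $n$ such that $P$ lies in the $B$-neighborhood of every geodesic $[w^{-k}o,w^ko]$ with $k\geq2$.

Put $\varepsilon_0=2B+2\kappa+1$. By acylindricity we may fix $n$ so large that only finitely many elements of $G$ move both $o$ and $g^{n-1}o$ by at most $2\varepsilon_0$. We claim that
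$$\mathcal F=\{\beta\in A\mid d(z,\beta\cdot z)\leq\varepsilon_0\text{ for all }z\in P\}$$
is finite. Let $\beta\in\mathcal F$, $u\in\{g,p_1,\ldots,p_m\}$ and $z\in\{o,g^{n-1}o\}$. Both $z$ and $uz$ lie in $P$, so
$$d(\beta(u)z,uz)\leq d(\beta(u)z,\beta(u)(\beta\cdot z))+d(\beta\cdot(uz),uz)\leq2\varepsilon_0.$$
Thus there are only finitely many possibilities for $u^{-1}\beta(u)$. The elements $u$ generate $G$, and the claim follows.

Now let $\varepsilon\geq\kappa$. Choose $k\geq 2$ such that both endpoints of $\gamma=[w^{-k}o,w^ko]$ have distance greater than $3\varepsilon+B$ from $P$. Every $\alpha\in A$ which moves both endpoints by at most $\varepsilon$ has a shift $t(\alpha)\in[-\varepsilon,\varepsilon]$ along $\gamma$. If $|t(\alpha)-t(\alpha')|\leq1$, then $d(\alpha\cdot z,\alpha'\cdot z)\leq\varepsilon_0$ for all $z\in P$, that is, $\alpha^{-1}\alpha'\in\mathcal F$. So there are only finitely many such $\alpha$. Hence $\ad_w$ is WPD for the action of $A$. As $A$ is not virtually cyclic, it is acylindrically hyperbolic.
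\end{proof}

Let $X=\Cay(G,Y)$ be an acylindrical Cayley graph of a finitely generated group $G$, with word length $|\cdot|$. We fix a type $(\delta,R,N)$ of the action and an adapted set $S$. For $\alpha\in\Aut(G)$ we put
$$\|\alpha\|=\max_{s\in S}|\alpha(s)|.$$
For $q\in G$, the number $\|\ad_q^{-1}\circ\alpha\|$ is the maximal distance by which an element of $\alpha(S)$ moves the vertex $q$.

\begin{definition}
A group $A$ with $\Inn(G)\subseteq A\subseteq\Aut(G)$ is \emph{bounded on $X$} if there is $\lambda$ such that every coset of $\Inn(G)$ in $A$ contains an element $\nu$ with $\|\nu\|\leq\lambda$. We always enlarge $\lambda$ so that $\lambda\geq\kappa$ and $\lambda\geq\|{\rm id}\|+2$.
\end{definition}

We fix a non-principal ultrafilter $\omega$ on $\N$. If $A$ is not bounded on $X$, then there are $\alpha_n\in A$, each minimizing $\|\cdot\|$ in its coset, such that $\lambda_n=\|\alpha_n\|$ tends to infinity. The ultralimit of the pointed spaces $(X,d/\lambda_n,1)$ is a real tree, and the twisted actions induce an action of $G$ on it. By the choice of $\alpha_n$, every point is moved a distance at least $1$ by some element of $S$. Since $G$ is finitely generated, some element of $G$ has no fixed point, and there is a unique minimal invariant subtree. We call this subtree a \emph{limit tree} of $A$.

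\begin{remark}\label{EllipticInLimit}
If the sequence $\tau_X(\alpha_n(h))$ is bounded, then $h$ fixes a point of the limit tree. Indeed, (H1) gives $d(x,h^2x)\leq d(x,hx)$ for every point $x$ of the tree, so $h$ has no axis.
\end{remark}

\begin{proof}[Proof of Proposition A]
Assume first that $X=\Cay(G,Y)$ and $K$ are as in the statement. Then $A$ is bounded on $X$, because otherwise every element of $G$ would fix a point of a limit tree by Remark \ref{EllipticInLimit}. Let $\lambda$ be the corresponding constant and put
$$\mathcal N=\{\nu\in A\mid\|\nu\|\leq\lambda\}.$$
For $\nu\in\mathcal N$ and $y\in Y$, Lemma \ref{Adapted}(ii) applied to the action twisted by $\nu$ gives
$$|\nu(y)|\leq\max_{s\in S}\tau_X(\nu(sy))+c\lambda\leq K\lambda+c\lambda=:L.$$
Therefore $|\nu(h)|\leq L|h|$ for all $\nu\in\mathcal N$ and $h\in G$.

The set $\mathcal N$ contains $\ad_y$ for all $y\in Y$ and meets every coset of $\Inn(G)$. So it generates $A$, and $h\mapsto\ad_h$ is a $G$-equivariant $1$-Lipschitz map from the vertices of $X$ to those of $Z=\Cay(A,\mathcal N)$, with $1$-dense image. We construct a coarse inverse. For each $\alpha\in A$ choose $q(\alpha)\in G$ and $\nu\in\mathcal N$ with $\alpha=\ad_{q(\alpha)}\circ\nu$. Let $\beta\in\mathcal N$. The elements of $\alpha\beta(S)$ move $q(\alpha)$ by at most $\|\nu\beta\|\leq L\lambda$, and they move $q(\alpha\beta)$ by at most $\lambda$. By Lemma \ref{Adapted}(i),
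$$d(q(\alpha),q(\alpha\beta))\leq10L\lambda+R.$$
Hence $q$ is Lipschitz. In the same way $d(q(\ad_h),h)\leq10\lambda+R$ for all $h\in G$. Thus $h\mapsto\ad_h$ is a quasi-isometry. It follows that $Z$ is hyperbolic and that $G$ acts acylindrically and non-elementarily on $Z$. By Lemma \ref{TestElement}, the group $A$ is acylindrically hyperbolic.

Conversely, let $A$ be acylindrically hyperbolic. By \cite{BalasubramanyaTrees}, it acts acylindrically and non-elementarily on a graph $Q$ which is quasi-isometric to a tree. The action of $G$ through $\Inn(G)$ is acylindrical, since the center of $G$ is finite, and it is non-elementary by Theorem \ref{Facts}(iv). Its translation lengths are $A$-invariant, because $\ad_{\alpha(h)}=\alpha\circ\ad_h\circ\alpha^{-1}$. An orbit $Go$ is coarsely connected, as $G$ is finitely generated. In $Q$, a geodesic lies in a uniform neighborhood of every path with the same endpoints, so $Go$ is quasi-convex. Hence, for large $D$, the set $Y=\{h\in G\mid d(o,ho)\leq D\}$ generates $G$ and the orbit map embeds $\Cay(G,Y)$ quasi-isometrically in $Q$. This Cayley graph has the required properties.
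\end{proof}

\section{Limit trees and splittings}

The aim of this chapter is the following result, which needs no assumption on domination.

\begin{proposition}\label{Unbounded}
Let $X$ be an acylindrical Cayley graph of a finitely generated group $G$. If $\Aut(G;X)$ is not bounded on $X$, then it is acylindrically hyperbolic.
\end{proposition}

We keep the notation of Chapter 3 and let $T$ be a limit tree of $\Aut(G;X)$, defined by automorphisms $\alpha_n$. In this chapter the words elliptic and loxodromic always refer to the action on $X$. By Remark \ref{EllipticInLimit}, an elliptic element fixes a point of $T$.

We start with a version of the stability lemma of Rips and Sela \cite{RipsSela}; compare \cite{GrovesHull} for acylindrical actions. Arcs and tripods are non-degenerate, and their stabilizers are pointwise stabilizers.

\begin{lemma}\label{Stability}
Let $H$ be the stabilizer of an arc $J$ in $T$.
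\begin{enumerate}
\item The group $H$ has at most $N$ elliptic elements. If $H$ is infinite, then it is virtually cyclic and contains a loxodromic element.
\item The stabilizer of a tripod in $T$ has order at most $N$.
\item If $H$ is infinite, then every subarc of $J$ has stabilizer $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_n$ be geodesics in $X$ which converge to $J$, and let $F\subseteq H$ be finite. The elements of $\alpha_n(F)$ move the endpoints of $\gamma_n$ by at most $\rho_n$, where $\rho_n\geq\kappa$ and $\lim_\omega\rho_n/\lambda_n=0$. For $\omega$-almost all $n$, the length of $\gamma_n$ exceeds $10\rho_n+R$. The map $\alpha_n$ is injective and preserves ellipticity. So Lemma \ref{Core} shows that $F$ contains at most $N$ elliptic elements, and that there are at most $N$ commutators of elements of $F$. As $F$ was arbitrary, both statements hold for $H$. In particular $H$ is not full-sized, and (i) follows from Theorem \ref{Facts}(ii).

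Let $h$ fix a tripod. We approximate the tripod by geodesic triangles in $X$ and choose points $m_n$ which are uniformly close to all three sides. By (H2), for $\omega$-almost all $n$ the point $\alpha_n(h)m_n$ is also uniformly close to all three sides, and hence to $m_n$. So $\lim_\omega\tau_X(\alpha_n(h))$ is bounded in terms of $\delta$. The same bound holds for all powers of $h$, so this limit is zero. By Theorem \ref{Facts}(i), the element $h$ is elliptic. Now (ii) follows from (i).

Finally, let $H$ be infinite and let $H'\supseteq H$ be the stabilizer of a subarc. By (i), $H'$ is virtually cyclic, so $H$ has an infinite subgroup $H_0$ which is normal in $H'$. The fixed set of $H_0$ contains $J$ and is $H'$-invariant. By (ii) it is isometric to an interval of $\R$. The group $H'$ fixes an arc of this interval and therefore the whole interval. Hence $H'=H$.
\end{proof}

\begin{lemma}\label{Splitting}
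If $G$ is one-ended, then $G$ has a non-trivial splitting over a virtually cyclic subgroup such that every point stabilizer of $T$ fixes a vertex of the Bass--Serre tree.
\end{lemma}
\begin{proof}
We use the structure theorem \cite[Thm. 5.1]{Guirardel}. It applies to a minimal non-trivial action of a finitely generated group on a real tree such that stabilizers of nested arcs satisfy the ascending chain condition and unstable arcs have finite stabilizers. These hypotheses hold by Lemma \ref{Stability}. The conclusion is that $G$ splits over the stabilizer of an unstable arc or of an infinite tripod, or that $T$ is a graph of actions whose vertex actions are simplicial, axial or of Seifert type. The first alternative is a splitting over a finite group, so it does not occur. Let $G_v$ be the stabilizer of a vertex tree which is not a point.

In the axial case, $G_v$ acts on a line with dense orbits. The kernel is virtually cyclic by Lemma \ref{Stability}, so $G_v$ is not full-sized. It contains an element without fixed point in $T$, which must be loxodromic. Hence $G_v$ is virtually cyclic and cannot have dense orbits. So this case does not occur either.

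In the simplicial case we choose an arc whose interior contains no branch point of $T$ and whose interior is disjoint from its other translates. Collapsing the components of the complement of the orbit of this open arc gives the required splitting. It is non-trivial because $T$ is minimal.

In the Seifert case, $G_v$ acts with a kernel $F$ such that $G_v/F$ is the fundamental group of a compact $2$-orbifold, and the action is dual to an arational measured foliation. The group $F$ is finite, for otherwise its normalizer would be virtually cyclic by Lemma \ref{Stability}(i) and Theorem \ref{Facts}(iii). Every point stabilizer in $G_v$, and in particular every incident edge group, maps to a finite subgroup or into a boundary subgroup of the orbifold group. So the splitting of $G_v$ along an essential simple closed geodesic extends to a splitting of $G$ with the required properties.
\end{proof}

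To pass from one splitting to an invariant tree we use the work of Guirardel and Levitt. Let $\mathcal H$ be a conjugation invariant family of subgroups of $G$. A splitting is \emph{relative to $\mathcal H$} if every group in $\mathcal H$ fixes a vertex of the Bass--Serre tree. An equivalence relation $\sim$ on the infinite virtually cyclic subgroups of $G$ is \emph{admissible} if
\begin{itemize}
\item it is invariant under conjugation, and $V\subseteq V'$ implies $V\sim V'$;
\item whenever $V\sim V'$ fix vertices $a,a'$ in a splitting over infinite virtually cyclic groups relative to $\mathcal H$, all edges of $[a,a']$ have stabilizers equivalent to $V$.
\end{itemize}
The following is a special case of \cite[Cor. 9.1 and Lemma 7.7]{GuirardelLevitt}. The tree is the collapsed tree of cylinders of the JSJ decomposition, and the first alternative occurs when this tree is a point.

\begin{theorem}\label{JSJ}
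Let $G$ be finitely generated and one-ended, and assume that $G$ splits non-trivially over a virtually cyclic subgroup relative to $\mathcal H$. Let $\sim$ be admissible. Assume that inequivalent groups intersect in at most $C$ elements, and that the stabilizer of each equivalence class is virtually cyclic or belongs to $\mathcal H$. Then one of the following holds.
\begin{enumerate}
\item The group $G$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold.
\item The group $G$ has a minimal non-trivial action on a simplicial tree in which arcs of length three have stabilizers of order at most $C$. This tree is invariant under all automorphisms which preserve $\mathcal H$ and $\sim$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{Unbounded}]
If $G$ has infinitely many ends, then $\Aut(G)$ is acylindrically hyperbolic by \cite[Thm. 1.1]{GenevoisHorbez}, and we conclude by Remark \ref{Permanence}. So we may assume that $G$ is one-ended.

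Choose $C\geq N$ which bounds the orders of the finite subgroups of all groups $E(g)$. Let $\sim$ be the equivalence relation on infinite virtually cyclic subgroups which is generated by the relation $|V\cap V'|>C$. If $V$ contains a loxodromic element $g$, then $|V\cap V'|>C$ forces $V\cap V'$ to be infinite. So the class of $V$ is its commensurability class, and the stabilizer of this class is $E(g)$.

All other classes consist of groups of elliptic elements. Let $\mathcal H$ be the family of stabilizers of these classes. A group $V$ in such a class is finitely generated and each of its elements fixes a point of $T$, so $V$ fixes a point of $T$. By Lemma \ref{Stability}(i), a subgroup of $V$ with more than $C$ elements fixes no other point. Hence all groups in one class have the same unique fixed point. Consequently every group in $\mathcal H$ fixes a point of $T$, and the splitting of Lemma \ref{Splitting} is relative to $\mathcal H$.

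We check the second condition for admissibility, the first being clear. The stabilizer of the class of $V$ contains $V$ and $V'$. It belongs to $\mathcal H$ or contains $V$ with finite index, so it fixes a vertex $b$. Each edge of $[a,a']$ lies in $[a,b]$ or in $[a',b]$, so its stabilizer contains $V$ or $V'$.

Thus Theorem \ref{JSJ} applies. In case (i), $G$ is a one-ended hyperbolic group, and we conclude by \cite[Thm. 1.2]{GenevoisHyp} and Remark \ref{Permanence}. In case (ii), the action of $G$ on the tree is acylindrical \cite[Lemma 5.2]{MinasyanOsin}, and it is non-elementary by Theorem \ref{Facts}(ii). The group $\Aut(G;X)$ preserves $\mathcal H$ and $\sim$. So each of its elements $\alpha$ induces an $\alpha$-equivariant automorphism of the tree, which is unique because the action is minimal and non-elementary. These automorphisms define an action of $\Aut(G;X)$ which extends the action of $G$. Lemma \ref{TestElement} finishes the proof.
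\end{proof}

\section{Proof of Theorem B}

In this chapter we treat the bounded case. Let $G$ and $X=\Cay(G,Y)$ be as in Theorem B, and write $A=\Aut(G;X)$ and $\tau=\tau_X$. We fix a type $(\delta,R,N)$ and an adapted set $S$, and we assume that $A$ is bounded on $X$ with constant $\lambda$.

Let $\mathcal T$ be the closure of $\{\tau\circ\alpha\mid\alpha\in A\}$ in $\R^G$ with the topology of pointwise convergence. The function $\tau\circ\alpha$ depends only on the coset of $\alpha$ modulo $\Inn(G)$, so $0\leq\tau(\alpha(h))\leq\lambda|h|_S$. Therefore $\mathcal T$ is compact and metrizable. The group $A$ acts on $\mathcal T$ by homeomorphisms through precomposition. First we show that every point of $\mathcal T$ comes from an action.

\begin{lemma}\label{LimitAction}
Let $\sigma\in\mathcal T$. There are $\alpha_n\in A$ with $\|\alpha_n\|\leq\lambda$ and an acylindrical action of $G$ of type $(\delta,R,N)$ on a pointed space $(X^*,o)$ such that
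\begin{enumerate}
\item $d(o,ho)=\lim_\omega|\alpha_n(h)|$ for all $h\in G$,
\item the translation length function of $X^*$ is $\sigma$,
\item the actions on $X^*$ and on $X$ have the same loxodromic elements.
\end{enumerate}
Moreover, there is a constant $k_\sigma$ such that $\sigma\leq k_\sigma\tau$.
\end{lemma}
\begin{proof}
Choose $\alpha_n\in A$ with $\|\alpha_n\|\leq\lambda$ such that $\tau\circ\alpha_n$ converges to $\sigma$. Let $(X^*,o)$ be the ultralimit of the constant sequence $(X,1)$, without rescaling. It is a $\delta$-hyperbolic space, and the twisted actions induce an action of $G$ on it which satisfies (i). Suppose that finitely many distinct elements of $G$ move two points of $X^*$ by less than $\varepsilon$. For $\omega$-almost all $n$, their images under $\alpha_n$ are distinct and move the approximating points of $X$ by less than $\varepsilon$. Hence the action is acylindrical and has type $(\delta,R,N)$.

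Put $\ell(h)=d(o,ho)$. For $m\geq1$, the definition of $\tau$ and (H1) give
$$|\alpha_n(h^{2m})|-|\alpha_n(h^m)|-\kappa\leq m\,\tau(\alpha_n(h))\leq|\alpha_n(h^m)|.$$
In the limit we get $\ell(h^{2m})-\ell(h^m)-\kappa\leq m\sigma(h)\leq\ell(h^m)$. Dividing by $m$ and letting $m$ tend to infinity proves (ii).

If $h$ is elliptic on $X$, then $\tau(\alpha_n(h))=0$ for all $n$. If $h$ is loxodromic on $X$, then $\tau(\alpha_n(h))\geq\eta$ for all $n$ by Theorem \ref{Facts}(i). This proves (iii).

By the hypothesis of Theorem B, the graph $X$ dominates $X^*$. So $k_\sigma=\sup_{y\in Y}\ell(y)$ is finite. We obtain $\ell(h)\leq k_\sigma|h|$ for all $h$, and hence $\sigma\leq k_\sigma\tau$.
\end{proof}

The constants $k_\sigma$ need not be bounded a priori. We make them uniform by passing to a subset. By compactness, $\mathcal T$ contains a minimal non-empty closed $A$-invariant subset $M$.

\begin{lemma}\label{Baire}
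There is a constant $K$ such that $\sigma\leq K\sigma'$ for all $\sigma\in M$ and all $\sigma'\in\mathcal T$.
\end{lemma}
\begin{proof}
The sets $M_k=\{\sigma\in M\mid\sigma\leq k\tau\}$ with $k\in\N$ are closed, and they cover $M$ by Lemma \ref{LimitAction}. By Baire's theorem some $M_k$ contains a non-empty open subset $U$ of $M$. By minimality the translates of $U$ cover $M$. By compactness, finitely many translates $U\circ\beta_1,\ldots,U\circ\beta_r$ suffice. An element of $U\circ\beta_i$ is bounded above by $k\,(\tau\circ\beta_i)$, and $\tau\circ\beta_i$ is bounded above by a multiple of $\tau$, again by Lemma \ref{LimitAction}. Hence there is $K$ such that $\sigma\leq K\tau$ for all $\sigma\in M$.

Let $\sigma\in M$ and $\alpha\in A$. Since $\sigma\circ\alpha^{-1}\in M$, we have $\sigma\circ\alpha^{-1}\leq K\tau$, that is, $\sigma\leq K(\tau\circ\alpha)$. This inequality passes to pointwise limits of the functions $\tau\circ\alpha$.
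\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{Unbounded} we may assume that $A$ is bounded on $X$. Fix $\sigma\in M$, let $\alpha_n$ and $(X^*,o)$ be as in Lemma \ref{LimitAction}, and put $\ell(h)=d(o,ho)$. Lemma \ref{Baire} gives
\begin{equation}\label{Two}
\sigma\leq K(\tau\circ\alpha_n)\ \text{ for all }n\qquad\text{and}\qquad\sigma\circ\alpha\leq K\sigma\ \text{ for all }\alpha\in A.
\end{equation}
The second inequality has the form required in Proposition A. We use the first one to show that the orbit of $G$ in $X^*$ is quasi-isometric to a Cayley graph.

Let $y\in Y$, $n\in\N$ and $h=\alpha_n^{-1}(y)$. The elements of $S$ move $o$ by at most $\lambda$. So Lemma \ref{Adapted}(ii), applied to $X^*$, and \eqref{Two} give
$$\ell(h)\leq\max_{s\in S}\sigma(sh)+c\lambda\leq K\max_{s\in S}\tau(\alpha_n(s)y)+c\lambda\leq K(\lambda+1)+c\lambda=:K'.$$
Thus the set $Y'=\{h\in G\mid\ell(h)\leq K'\}$ contains $\alpha_n^{-1}(Y)$ for every $n$. In particular it generates $G$, and $|h|_{Y'}\leq|\alpha_n(h)|$ for all $h$ and $n$. Passing to the limit we obtain
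$$|h|_{Y'}\leq\ell(h)\leq K'|h|_{Y'}\quad\text{for all }h\in G.$$
So the orbit map embeds $X'=\Cay(G,Y')$ quasi-isometrically in $X^*$. Therefore $X'$ is hyperbolic, and the action on $X'$ is acylindrical. It has loxodromic elements and $G$ is not virtually cyclic, so the action is non-elementary. Finally, $\tau_{X'}\leq\sigma\leq K'\tau_{X'}$, and \eqref{Two} yields
$$\tau_{X'}\circ\alpha\leq KK'\tau_{X'}\quad\text{for all }\alpha\in A.$$
By Proposition A, the group $A$ is acylindrically hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary C]
A largest graph $X$ dominates the action twisted by any $\alpha\in\Aut(G)$, so $\tau_X\circ\alpha$ is bounded above by a multiple of $\tau_X$. The same holds for $\alpha^{-1}$. Hence $\Aut(G;X)=\Aut(G)$, and Theorem B applies.
\end{proof}

\begin{proof}[Proof of Corollary D]
The graph is equivariantly quasi-isometric to $X=\Cay(G,Y)$, where $Y$ is the union of a finite set and finitely many vertex stabilizers; see \cite[Thm. 5.1]{CharneyCrisp}. Consider an acylindrical action of $G$ on a hyperbolic space in which these stabilizers contain no loxodromic element. They have bounded orbits by Theorem \ref{Facts}(ii), so $X$ dominates this action. Thus Theorem B applies to $X$. Under the additional assumption, $X$ is largest, and so $\Aut(G;X)=\Aut(G)$.
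\end{proof}

\section{Proof of Theorem E}

We show that an acylindrically hyperbolic group $G$ with a hierarchically hyperbolic structure has a largest acylindrical Cayley graph in our sense. This is essentially \cite[Thm. A]{ABD}. Since that theorem compares cobounded actions only, we include the argument.

We use the following properties of a hierarchically hyperbolic group; see \cite[Def. 1.1, Thm. 4.5 and Section 5]{BHS2}. The group $G$ carries a word metric $d$ for a finite generating set, and it acts with finitely many orbits on a set $\mathfrak S$ of domains. Each domain $W$ defines a pseudo-distance $d_W$ on $G$, with $d_{gW}(gx,gy)=d_W(x,y)$. Below, \emph{uniform} means depending only on the structure.

\begin{itemize}
\item[(a)] There is $s_0$ such that for all $x,y\in G$ only finitely many domains satisfy $d_W(x,y)\geq s_0$.
\item[(b)] For every $s$ there is $r$ such that $d(x,y)\geq r$ implies $d_W(x,y)\geq s$ for some domain $W$.
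\item[(c)] Each domain $U$ has a product region $F_U\times E_U$. It is uniformly quasi-isometrically embedded in $G$, it is coarsely preserved by the stabilizer of $U$, and its factors are uniformly quasi-geodesic spaces.
\item[(d)] There is a uniform constant $\xi$ with the following property. If $W$ is orthogonal to $U$, then points of $F_U\times E_U$ with the same $E_U$-coordinate have $d_W$-distance at most $\xi$. For all other $W$ the same is true for points with the same $F_U$-coordinate.
\item[(e)] If $d_W$ is unbounded, then so is $F_W$. If $W$ is orthogonal to $U$ and $F_U$ is unbounded, then so is $E_W$.
\end{itemize}

We take the following statement from \cite[Thm. 3.7 and Cor. 3.8]{ABD} and their proofs, combined with the acylindricity theorem \cite[Thm. 14.3]{BHS1}.

\begin{theorem}\label{Maximization}
There is a $G$-invariant set $\mathfrak U$ of domains, with $E_U$ unbounded for all $U\in\mathfrak U$, which has the following property. Let $Y$ consist of a finite generating set and of all elements $x^{-1}y$ such that $x,y\in F_U\times\{e\}$ for some $U\in\mathfrak U$ and $e\in E_U$. Then $\Cay(G,Y)$ is hyperbolic and $G$ acts acylindrically on it.
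\end{theorem}

\begin{lemma}\label{HHGLargest}
The graph $\Cay(G,Y)$ dominates every acylindrical action of $G$ on a hyperbolic space.
\end{lemma}
\begin{proof}
Call a domain $W$ \emph{wide} if $F_W$ and $E_W$ are both unbounded. The orbits of the stabilizer of a wide domain lie near a quasi-isometrically embedded product of two unbounded spaces. So this stabilizer contains no Morse element of $G$. Generalized loxodromic elements are Morse by \cite[Thm. 1]{Sisto}. Hence, by Theorem \ref{Facts}(ii), the stabilizer has bounded orbits in every acylindrical action on a hyperbolic space. It is therefore enough to cover $Y$ by a finite set and finitely many cosets of stabilizers of wide domains.

There are finitely many orbits of domains, so the domains with bounded $F_U$ contribute only finitely many elements to $Y$. For the same reason we can choose $s\geq s_0$ which exceeds all values of all bounded pseudo-distances $d_W$.

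Let $U\in\mathfrak U$ with $F_U$ unbounded, and let $x=(f,e)$ and $y=(f',e)$ be points of $F_U\times E_U$. The space $E_U$ is unbounded and uniformly quasi-geodesic. So by (b) and (c) we can choose $e'\in E_U$ such that the points $x'=(f,e')$ and $y'=(f',e')$ satisfy
$$d(x,x')\leq r',\qquad d(y,y')\leq r',\qquad d_W(x,x')\geq s+2\xi$$
for a uniform constant $r'$ and some domain $W$. By (d), the domain $W$ is orthogonal to $U$, and $d_W(y,y')\geq s$. By (e) and the choice of $s$, it is wide.

Let $\mathcal W$ be the set of wide domains $V$ such that $d_V(1,z)\geq s$ for some $z$ with $d(1,z)\leq r'$. This set is finite by (a). It contains $y^{-1}W$ and $x^{-1}W$, and the element $x^{-1}y$ maps the former to the latter. Hence $x^{-1}y$ lies in one of finitely many cosets of stabilizers of elements of $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Assume first that $G$ itself is hierarchically hyperbolic. By Lemma \ref{HHGLargest}, the graph $\Cay(G,Y)$ dominates a non-elementary action, so it is unbounded. Since $G$ is not virtually cyclic, this graph is a largest acylindrical Cayley graph, and Corollary C applies.

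In general, $G$ is finitely generated, so it has a characteristic subgroup $G_0$ of finite index which is hierarchically hyperbolic. The group $G_0$ is acylindrically hyperbolic, and hence so is $\Aut(G_0)$. The image of the restriction map $\Aut(G)\to\Aut(G_0)$ contains $\Inn(G_0)$. If $\alpha$ lies in its kernel, then $h^{-1}\alpha(h)$ centralizes $G_0$ for every $h\in G$. The centralizer of $G_0$ in $G$ is finite, because $G_0$ has finite index and finite center. As $G$ is finitely generated, the kernel is finite. We conclude by Remark \ref{Permanence}.
\end{proof}

\section{Applications}

In this last chapter we derive the consequences for normal subgroups. Then we turn to automatic continuity and to reduced group $C^\ast$-algebras.

\begin{proof}[Proof of Corollary F]
The first statement of (i) is Theorem \ref{Facts}(iv) applied to $\Aut(G)$. If $G$ has no non-trivial finite normal subgroup, then it is centerless. A finite normal subgroup of $\Aut(G)$ then meets $\Inn(G)\cong G$ trivially. So it centralizes $\Inn(G)$ and is trivial; this argument is \cite[Lemma 2.13]{MoellerVarghese}.

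For (ii), conjugation defines a homomorphism $H\to\Aut(G)$. Its image contains $\Inn(G)$ and its kernel is the centralizer of $G$. If this kernel is finite, then $H$ is acylindrically hyperbolic by Remark \ref{Permanence}. Conversely, let $H$ act acylindrically and non-elementarily on a hyperbolic space. By Theorem \ref{Facts}(iv), the subgroup $G$ contains a loxodromic element $g$. The centralizer of $G$ is normal in $H$ and lies in the virtually cyclic group $E(g)$. So it is finite, again by Theorem \ref{Facts}(iv).
\end{proof}

The next proof adapts the well-known ultrafilter construction for finite groups.

\begin{proof}[Proof of Proposition G]
Let $F$ be a non-trivial finite normal subgroup of a discrete group $H$. Consider the group
$$L=\{(h_i)\in H^{\N}\mid h_iF=h_jF\text{ for all }i,j\}$$
with the topology induced by the product topology. It contains $F^{\N}$ as a compact open subgroup, so it is a locally compact Hausdorff group. Each sequence in $L$ takes only finitely many values. Hence $\varphi((h_i))=\lim_\omega h_i$ defines a homomorphism $\varphi\colon L\to H$, and constant sequences show that it is surjective. Let $1\neq f\in F$. The sequences which begin with $n$ entries $1$ and continue with the constant value $f$ converge to the identity of $L$ as $n\to\infty$. All of them are mapped to $f$. So $\varphi$ is not continuous.
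\end{proof}

\begin{proof}[Proof of Corollary H]
One direction is Proposition G. Assume that $\Aut(G)$ has no non-trivial finite normal subgroup. Bogopolski and Corson proved that an epimorphism from a locally compact Hausdorff group onto an acylindrically hyperbolic group maps some open normal subgroup onto a finite group \cite{BogopolskiCorson}. For the target $\Aut(G)$ this finite normal subgroup is trivial, so the kernel is open. Finally, the reduced $C^\ast$-algebra of an acylindrically hyperbolic group without non-trivial finite normal subgroups has stable rank one by \cite[Thm. 1.1]{GerasimovaOsin}.
\end{proof}

Our proofs use acylindricity of the whole action, in particular the lower bound on translation lengths in Theorem \ref{Facts}(i). They do not apply when one only knows that some elements are WPD. The following case seems to be the natural next step.

\begin{question}
Let $G$ act properly and cocompactly on a CAT(0) cube complex, and assume that $G$ is acylindrically hyperbolic. Is $\Aut(G)$ acylindrically hyperbolic even if $G$ is not virtually hierarchically hyperbolic?
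\end{question}

\begin{thebibliography}{99}

\bibitem{ABO} C. Abbott, S. Balasubramanya, D. Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. 19 (2019).

\bibitem{ABD} C. Abbott, J. Behrstock, M. G. Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, with an appendix by D. Berlyne and J. Russell, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem{AMS} H. Abels, G. Margulis, G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem{BalasubramanyaTrees} S. Balasubramanya, \emph{Acylindrical group actions on quasi-trees}, Algebr. Geom. Topol. 17 (2017).

\bibitem{BalasubramanyaFinite} S. Balasubramanya, \emph{Finite extensions of $\mathcal H$- and $\mathcal{AH}$-accessible groups}, Topology Proc. 56 (2020).

\bibitem{BHS1} J. Behrstock, M. Hagen, A. Sisto, \emph{Hierarchically hyperbolic spaces I: Curve complexes for cubical groups}, Geom. Topol. 21 (2017).

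\bibitem{BHS2} J. Behrstock, M. Hagen, A. Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. 299 (2019).

\bibitem{BogopolskiCorson} O. Bogopolski, S. M. Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups}, Math. Ann. 384 (2022).

\bibitem{Bowditch} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem{CharneyCrisp} R. Charney, J. Crisp, \emph{Relative hyperbolicity and Artin groups}, Geom. Dedicata 129 (2007).

\bibitem{CoulonFournier} R. Coulon, F. Fournier-Facio, \emph{Infinite simple characteristic quotients}, arXiv:2312.11684.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{EscalierHorbez} A. Escalier, C. Horbez, \emph{Graph products and measure equivalence: classification, rigidity, and quantitative aspects}, arXiv:2401.04635.

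\bibitem{FournierWade} F. Fournier-Facio, R. D. Wade, \emph{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{GenevoisHyp} A. Genevois, \emph{Negative curvature in automorphism groups of one-ended hyperbolic groups}, J. Comb. Algebra 3 (2019).

\bibitem{GenevoisGP} A. Genevois, \emph{Automorphisms of graph products of groups and acylindrical hyperbolicity}, Mem. Amer. Math. Soc. 301 (2024).

\bibitem{GenevoisHorbez} A. Genevois, C. Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. 14 (2021).

\bibitem{GerasimovaOsin} M. Gerasimova, D. Osin, \emph{On invertible elements in reduced $C^\ast$-algebras of acylindrically hyperbolic groups}, J. Funct. Anal. 279 (2020).

\bibitem{GrovesHull} D. Groves, M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families}, Trans. Amer. Math. Soc. 372 (2019).

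\bibitem{Guirardel} V. Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier 58 (2008).

\bibitem{GuirardelLevitt} V. Guirardel, G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem{HagenMartinSisto} M. Hagen, A. Martin, A. Sisto, \emph{Extra-large type Artin groups are hierarchically hyperbolic}, Math. Ann. 388 (2024).

\bibitem{KeppelerMoellerVarghese} D. Keppeler, P. M\"oller, O. Varghese, \emph{Automatic continuity for groups whose torsion subgroups are small}, J. Group Theory 25 (2022).

\bibitem{KimKoberda} S. Kim, T. Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. 24 (2014).

\bibitem{MinasyanOsin} A. Minasyan, D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

\bibitem{MoellerVarghese} P. M\"oller, O. Varghese, \emph{On normal subgroups in automorphism groups}, arXiv:2208.05677.

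\bibitem{Oregon} E. Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018).

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Paulin} F. Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\R$-trees}, in: Arboreal group theory, Springer, 1991.

\bibitem{RipsSela} E. Rips, Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).

\bibitem{Sisto} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).

\bibitem{Soroko} I. Soroko, \emph{Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving}, arXiv:2610.13904.

\bibitem{SorokoVaskou} I. Soroko, N. Vaskou, \emph{Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups}, arXiv:2604.27526.

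\end{thebibliography}

\end{document}
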